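\documentclass[english,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\indep}{\perp \!\!\! \perp}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Which Fixed-Effects Estimands Are Weakly Causal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study panels with a continuous treatment whose effects may be nonlinear and may vary across units and over time. In each period the treatment is as good as random given a time-invariant unobservable, and its serial dependence is unrestricted. We characterize the weakly causal linear estimands. They are the positive mixtures of contrasts between units crossing a treatment quantile upwards and downwards, at quantiles where selection is stable over time. Assuming parallel trends does not enlarge this class. If there is no such quantile, the data are arbitrarily close both to models where all effects are positive and to models where all are negative. Two-way fixed effects and first-difference regressions belong to the class only if the treatment's distribution changes over time by a translation. Instrumenting the treatment by its rank removes that requirement. If ranks are stationary, three periods identify an unweighted average slope, without stayers or parallel trends.
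\end{abstract}

\newpage

\section{Introduction}

Suppose that a treatment, such as an import share or a temperature, differs across units in every period and changes for every unit between periods. Researchers concerned about time-invariant confounders then run a first-difference (FD) or two-way fixed effects (TWFE) regression. They would like its coefficient to be weakly causal \citep{blandhol}: it should not be negative when all treatment effects are positive. \citet{acl}, henceforth ACL, show that this can fail when effects vary over time, even with a randomized treatment path. Their remedy assumes that the treatment is random given its lag, which generally excludes the unobserved confounders that motivated differencing. This leaves a basic question. With such confounders, and with effects that vary freely, which estimands are weakly causal, and under what condition on the assignment? We answer it for assumptions that restrict the assignment of each period's treatment and leave serial dependence free.

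\medskip
The idea can be seen with two periods. Let $A$ be the unobserved confounder, and let $R_t\in(0,1)$ be a unit's rank in the period-$t$ distribution of the treatment $D_t$. Fix $q\in(0,1)$. Say that a unit crosses \emph{up} if $R_1<q\le R_2$, and \emph{down} if $R_2<q\le R_1$. Then
\begin{equation}\label{eq:flow}
P(\text{up}|A)-P(\text{down}|A)=P(R_2\ge q|A)-P(R_1\ge q|A).
\end{equation}
If selection into the top $1-q$ of the distribution is the same at both dates, \eqref{eq:flow} is zero, so $A$ has the same distribution in the two groups. Yet every up-crosser has a higher treatment than every down-crosser in period two, and a lower one in period one. Hence
\begin{equation}\label{eq:did}
E(Y_2-Y_1|\text{up})-E(Y_2-Y_1|\text{down})
\end{equation}
is a positively weighted sum of treatment effects. The argument uses no parallel trends, no stayers, and no restriction on the dimension of $A$.

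\medskip
Our main result, Theorem \ref{thm:main}, is that nothing else works. With any number of periods, an estimand that is linear in outcomes, with bounded weights, is weakly causal if and only if it is a positive mixture of contrasts like \eqref{eq:did}, taken along cycles of periods, at ranks where selection is stable. This holds even if the researcher knows the joint distribution of $A$ and the treatments, and even if parallel trends is also assumed. So a nonzero weakly causal estimand exists exactly when \eqref{eq:flow} vanishes for some rank and some pair of periods.

\medskip
Nonlinear methods do not escape this conclusion. Theorem \ref{thm:sharp} shows that, up to arbitrarily small perturbations of the outcomes, the signs of the crossing contrasts are the only testable implications of a monotone treatment response. Corollary \ref{cor:ols} gives a necessary and sufficient condition for FD and TWFE regressions to be weakly causal. It implies that the treatment's distributions at different dates are translates of one another.

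\medskip
We then turn to alternatives. If selection is stable at all ranks, instrumenting $D_t$ by $R_t$ in the TWFE regression yields a convex combination of marginal effects, which can be estimated at the parametric rate without tuning parameters (Theorem \ref{thm:iv}). If the whole rank process is stationary, units about to make a move are valid controls for units that have just made it. This identifies unweighted average slopes, including those of lagged treatments. Without lagged effects, the average slope is identified in every interior period, and not in the first or the last (Theorem \ref{thm:ate}).

\subsection*{Numerical example}

Section \ref{sec:example} describes a design that reproduces the weights $-0.3$ and $1.3$ found by ACL in the data of \citet{acemoglu}. We add a confounder that shifts outcome trends, and set every treatment effect equal to one. The FD coefficient and the coefficient proposed by ACL are both negative. The rank-instrumented coefficient equals one.

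\subsection*{Related literature}

\citet{dcdh} and \citet{cgs} document negative weights under parallel trends. \citet{athey}, \citet{aill} and \citet{borusyak} give design-based conditions that exclude them. \citet{altonji} and \citet{arkhangelsky} handle unobserved confounders by conditioning on a known statistic of the treatment path, obtained from exchangeability or from a model of the assignment. \citet{huber} studies confounders that enter the treatment additively, and obtains nonnegative weights under further restrictions on the treatment's dynamics. These papers analyze given estimands or give sufficient conditions on the design. We determine the whole set of valid estimands, and show that a condition on the design is necessary. In that respect we follow the approach that \citet{ghanem} take to parallel trends.

\medskip
Stability of selection in ranks is not a new assumption. \citet{dhs} require unobservables to have a time-invariant distribution given the treatment's rank, and \citet{chen} uses a related copula restriction. Both also require potential outcomes to evolve through a common monotone transformation, and both draw identification from changes in the treatment's distribution. We impose neither requirement. The term ``rank similarity'' is borrowed from \citet{ch}, who apply it to outcomes.

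\medskip
Comparing units that switch in opposite directions goes back at least to \citet{manski}, and using future treated units as controls is familiar from event studies \citep{fadlon}. Our stationarity condition is a design-based counterpart of the time homogeneity of outcomes in \citet{graham} and \citet{cfhn}. \citet{dhv} identify a weighted average slope without stayers under parallel trends, and estimate it at the rate $G^{2/5}$ with $G$ units. Under stationarity, a non-nested assumption, we obtain the rate $G^{1/2}$ for the same parameter. Finally, Lemma \ref{lem:shuffle} borrows the device of permuting the columns of an array from work on bounds with given marginals \citep{puccetti}.

\section{Set-up}

\paragraph{The design.} There are $T\ge2$ periods. A unit has treatments $D=(D_1,\dots,D_T)$, outcomes $Y=(Y_1,\dots,Y_T)$, and an unobserved type $A$ taking values in a standard Borel space. We call the distribution of $(A,D)$ the design.

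\begin{hyp}\label{hyp:overlap}
There are bounded open intervals $\cD_t\subset(0,\infty)$ such that, given $A=a$, $D$ has a density $f(d|a)$ that is positive on $\cD=\prod_t\cD_t$ and zero elsewhere.
\end{hyp}
Thus, there are no stayers and no untreated units. Let $F_t$ and $Q_t$ be the distribution and quantile functions of $D_t$, and let $F_{t|a}$ and $Q_{t|a}$ be their analogues given $A=a$. All are continuous increasing bijections between $\cD_t$ and $(0,1)$. The rank is $R_t=F_t(D_t)$.

\paragraph{The outcome model.}
\begin{hyp}\label{hyp:model}
$Y_t=Y_t(D_t)$, where $Y_t(d)=\theta+M_t(d)+u_t$ for $d\ge0$. The variables $\theta$, $u_t$ and $M_t(0)$ are integrable, $E(u_t|D)=0$, and the random function $M_t$ is Lipschitz, with an integrable Lipschitz constant.
\end{hyp}
The fixed effect $\theta$ may depend on $D$ in any way. The functions $M=(M_1,\dots,M_T)$ contain the time effects, unit-specific trends, and treatment effects. They may differ arbitrarily across units and periods.

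\begin{hyp}\label{hyp:unconf}
For every $s$, $D_s\indep M\,|\,A$.
\end{hyp}
Assumption \ref{hyp:unconf} concerns one period's treatment at a time. To see what it allows, suppose that the whole path $D$ is independent of $M$ given some latent $U$. Then it holds with $A=(F_{1|U},\dots,F_{T|U})$. What it leaves free is the serial dependence of $D$ given $U$. For instance, units with persistent treatments may respond differently from units with volatile ones. Remark \ref{rmk:shocks} gives another reading, with fully randomized shocks.

\medskip
Given a design, we call $(\theta,M,u)$ \emph{admissible} if it satisfies Assumptions \ref{hyp:model} and \ref{hyp:unconf}, and \emph{monotone} if every $M_t$ is almost surely nondecreasing. It has \emph{parallel trends} if $E(Y_t(0)-Y_s(0)|D)$ is constant for all $s,t$.

\paragraph{Estimands.} For a bounded measurable $w:\cD\to\mathbb{R}^T$, let
$$\beta(w)=\sum_{t=1}^TE\big(w_t(D)Y_t\big).$$
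The function $w$ may depend on the design, including its unobserved features. Up to a positive factor, this covers FD and TWFE coefficients, and their versions that control for, or instrument with, bounded functions of the treatment path. We say that $\beta(w)$ is \emph{weakly causal} if $\beta(w)\ge0$ in every admissible monotone model. It is \emph{weakly causal under parallel trends} if this holds in those models that also have parallel trends.

\section{Every weakly causal estimand is a mixture of crossing contrasts}\label{sec:main}

\paragraph{Crossing contrasts.} A \emph{cycle} is a permutation $\gamma$ of the periods that moves at least two of them in a single cycle and fixes the others. For $q\in(0,1)$, let
$$w_t^{\gamma,q}(D)=1\{R_t\ge q\}-1\{R_{\gamma(t)}\ge q\},\qquad C(\gamma,q)=\beta(w^{\gamma,q}).$$
With two periods, $C(\gamma,q)$ is $P(\text{up})$ times \eqref{eq:did}. We say that $(\gamma,q)$ is \emph{balanced} if
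$$P(R_t\ge q|A)=P(R_{\gamma(t)}\ge q|A)\quad\text{a.s., for every }t.$$
For each $\gamma$, the set of balanced $q$ is closed in $(0,1)$. Finally, let
$$S_t(q)=\frac{Y_t(D_t)-Y_t(Q_t(q))}{D_t-Q_t(q)}$$
be the unit's period-$t$ slope between the $q$-th quantile and its own treatment.

\begin{thm}\label{thm:main}
Under Assumption \ref{hyp:overlap}, the following are equivalent.
\begin{enumerate}
\item $\beta(w)$ is weakly causal.
\item $\beta(w)$ is weakly causal under parallel trends.
\item For each cycle $\gamma$, there is a finite nonnegative measure $\lambda_\gamma$ on $(0,1)$, concentrated on the $q$ for which $(\gamma,q)$ is balanced, such that
\begin{equation}\label{eq:rep}
w(D)=\sum_\gamma\int w^{\gamma,q}(D)\,\lambda_\gamma(dq)\quad\text{a.s.}
\end{equation}
\end{enumerate}
In that case, in every admissible model,
\begin{equation}\label{eq:weights}
\beta(w)=\sum_\gamma\int\sum_{t=1}^TE\Big(\big|w_t^{\gamma,q}(D)\big|\,\big|D_t-Q_t(q)\big|\,S_t(q)\Big)\lambda_\gamma(dq).
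\end{equation}
\end{thm}

The weights in \eqref{eq:weights} are nonnegative for every unit and every realized treatment path. If $w\ne0$, dividing by $\sum_tE(w_t(D)D_t)$ makes them integrate to one.

\medskip
Necessity is proved by singling out subpopulations that have the usual treatment distribution in each period, but unusual serial dependence. Call a binary variable $V$ \emph{ignorable} if $V\indep D_s|A$ for every $s$. Given $A$, let $X_1,\dots,X_N$ be independent draws from $f(\cdot|A)$, arranged as the rows of an $N\times T$ array. A \emph{reshuffle} $\pi$ permutes each column separately, and produces rows $X_1^\pi,\dots,X_N^\pi$.

\begin{lem}\label{lem:shuffle}
Suppose that Assumption \ref{hyp:overlap} holds. Let $H$ be bounded and measurable, with $E(VH(A,D))\ge0$ for every ignorable $V$. Then, for every $N$,
$$E\Big(\min_\pi\frac1N\sum_{i=1}^NH(A,X_i^\pi)\,\Big|\,A\Big)\ge0\quad\text{a.s.}$$
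\end{lem}
\textbf{Proof}\\
Every reshuffled row is one of the $N^T$ points obtained by picking one entry in each column. Given $A$, each of these points has a density on $\cD$. Hence the event $E_k$ that $1/k\le f(\cdot|A)\le k$ at all of them has probability tending to one as $k\to\infty$.

On $E_k$, apply the first minimizing reshuffle in a fixed ordering. Off $E_k$, leave the array unchanged. Let $X'$ be a row of the result, drawn uniformly. Its $s$-th coordinate is a uniformly drawn entry of column $s$, so it has distribution $F_{s|A}$ given $A$.

On $E_k$, the conditional density of the array is at most $k^N$. Therefore the law of each of the $N^T$ points, restricted to $E_k$, has a density that is at most $k^N|\cD|^{N-1}$ and that vanishes where $f(\cdot|A)<1/k$. So $X'$ has a conditional density $f'\le Kf$, with $K=1+N^Tk^{N+1}|\cD|^{N-1}$.

For a measurable set $B$, draw $V$ with
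$$P(V=1|A,D)=1\{A\in B\}\frac{f'(D|A)}{Kf(D|A)}.$$
As $f'$ and $f$ have the same one-period marginals, $P(V=1|A,D_s)=1\{A\in B\}/K$. Thus $V$ is ignorable, and
$$0\le K\,E(VH(A,D))=E\big(1\{A\in B\}H(A,X')\big).$$
Let $k\to\infty$. The result follows because $B$ is arbitrary. \textbf{QED.}

\medskip\noindent
\textbf{Proof of Theorem \ref{thm:main}}\\
\emph{Point 3 implies \eqref{eq:weights} and Point 1.} Let $(\gamma,q)$ be balanced. Since $\sum_tw_t^{\gamma,q}=0$ and $E(u_t|D)=0$, neither $\theta$ nor $u$ contributes to $C(\gamma,q)$. By Assumption \ref{hyp:unconf},
\begin{equation}\label{eq:cancel}
E\big(w_t^{\gamma,q}(D)M_t(Q_t(q))\big)=E\Big(E\big(w_t^{\gamma,q}(D)|A\big)\,E\big(M_t(Q_t(q))|A\big)\Big)=0.
\end{equation}
Consequently,
\begin{equation}\label{eq:contrast}
C(\gamma,q)=\sum_tE\Big(w_t^{\gamma,q}(D)\big[Y_t(D_t)-Y_t(Q_t(q))\big]\Big).
\end{equation}
If $w_t^{\gamma,q}(D)=1$ then $D_t\ge Q_t(q)$, and if $w_t^{\gamma,q}(D)=-1$ then $D_t<Q_t(q)$. Integrating \eqref{eq:contrast} gives \eqref{eq:weights}, and hence Point 1. Clearly, Point 1 implies Point 2. The rest of the proof shows that Point 2 implies Point 3.

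\medskip
\emph{Step 1: inequalities for subpopulations.} In each model below, the components that are not mentioned are zero. All these models are admissible and monotone, and have parallel trends. Taking $\theta=-\sgn(\sum_tw_t(D))$ and then $M_t\equiv\pm1$ gives
\begin{equation}\label{eq:sumzero}
\sum_tw_t=0\ \text{ a.e. on }\cD,\qquad E(w_t(D))=0.
\end{equation}
Let $V$ be ignorable, let $p\in[0,1)$, and set $Q_{t|a}(0)=0$. Take $M_t(d)=V\min\{1,k(d-Q_{t|A}(p))^+\}$ and let $k\to\infty$. This gives
\begin{equation}\label{eq:ineq}
E\big(Vw_t(D)1\{F_{t|A}(D_t)>p\}\big)\ge0.
\end{equation}
Applying \eqref{eq:ineq} with $p=0$ to $V$ and to $1-V$, and using \eqref{eq:sumzero}, yields $E(Vw_t(D))=0$.

\medskip
\emph{Step 2: the weights are additive.} Apply Lemma \ref{lem:shuffle} with $N=2$ and $H=\pm w_t$. The minimum over reshuffles is at most the value of the original array, whose mean is zero. The two are therefore equal almost surely. As this holds for both signs, no reshuffle changes $w_t(X_1)+w_t(X_2)$. So, for every $s$ and almost every $(x,y)\in\cD^2$,
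$$w_t(x)-w_t(y_s,x_{-s})=w_t(x_s,y_{-s})-w_t(y).$$
Let $P_s$ be the operator that averages coordinate $s$ uniformly over $\cD_s$, and let $c_t=P_1\cdots P_Tw_t$. Averaging the last display over $y$ shows that $(I-P_s)w_t$ equals, almost everywhere, a bounded function $\phi_{ts}$ of $x_s$ alone. Telescoping,
$$w_t-c_t=\sum_sP_1\cdots P_{s-1}(I-P_s)w_t=\sum_s\phi_{ts}.$$
By \eqref{eq:sumzero}, $\sum_tc_t=0$ and $\sum_t\phi_{ts}=0$. Set $\psi_{ts}=-\phi_{ts}$ for $t\ne s$. Then, almost everywhere,
\begin{equation}\label{eq:additive}
w_t(d)=c_t+\sum_{s\ne t}\big[\psi_{st}(d_t)-\psi_{ts}(d_s)\big].
\end{equation}

\medskip
\emph{Step 3: the components are monotone.} Let $\psi^a_{ts}=\psi_{ts}\circ Q_{s|a}$, and let $\psi^{a*}_{ts}$ be its nondecreasing rearrangement, namely the quantile function of $\psi_{ts}(D_s)$ given $A=a$. Fix $t$ and $p$. By \eqref{eq:ineq}, Lemma \ref{lem:shuffle} applies to $H(a,d)=w_t(d)1\{F_{t|a}(d_t)>p\}$.

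Suppose that $n$ rows have $F_{t|a}(X_{it})>p$. Leave column $t$ in place. In each column $s\ne t$, move to those rows the $n$ entries with the largest values of $\psi_{ts}$. Almost surely, \eqref{eq:additive} holds at all reshuffled rows. As $N\to\infty$, $n/N\to1-p$, and the empirical quantile function of the $\psi_{ts}(X_{is})$ converges almost everywhere to $\psi_{ts}^{a*}$. By the law of large numbers and bounded convergence, for almost every $a$,
\begin{equation}\label{eq:tail}
\int_p^1\Big(c_t+\sum_{s\ne t}\big[\psi^a_{st}(r)-\psi^{a*}_{ts}(r)\big]\Big)dr\ge0.
\end{equation}
This holds simultaneously for all rational $p$, and so for all $p$ by continuity. Summing over $t$,
$$\sum_{t}\sum_{s\ne t}\int_p^1\big[\psi^a_{ts}(r)-\psi^{a*}_{ts}(r)\big]dr\ge0.$$
Each integral is nonpositive, because the nondecreasing rearrangement puts the largest values on $(p,1)$. So each is zero, and \eqref{eq:tail} is an equality, for every $p$.

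It follows that $\psi^a_{ts}=\psi^{a*}_{ts}$ almost everywhere. The maps $Q_{s|a}$ and $F_{s|a}$ preserve null sets, so we may take each $\psi_{ts}$ nondecreasing and right-continuous. From now on, $w$ denotes the corresponding version \eqref{eq:additive}. The equalities in \eqref{eq:tail} and right-continuity imply that, for almost every $a$,
\begin{equation}\label{eq:curve}
w\big(Q_{1|a}(r),\dots,Q_{T|a}(r)\big)=0\quad\text{for all }r\in(0,1).
\end{equation}

\medskip
\emph{Step 4: decomposition over permutations.} Fix one type $a_0$ satisfying \eqref{eq:curve}, and write $x_t=F_{t|a_0}(d_t)$. Let $\nu_{ts}$ be the finite Stieltjes measure of $\psi_{ts}^{a_0}$ on $(0,1)$. For some constants $c'_t$,
$$w_t(d)=c'_t+\sum_{s\ne t}\big[\nu_{st}((0,x_t])-\nu_{ts}((0,x_s])\big].$$
By \eqref{eq:curve}, this vanishes when $x_1=\dots=x_T=r$. Letting $r\downarrow0$ gives $c'_t=0$. Then $\sum_{s\ne t}\nu_{st}=\sum_{s\ne t}\nu_{ts}$, and
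$$w_t(d)=\sum_{s\ne t}\int\big(1\{x_t\ge p\}-1\{x_s\ge p\}\big)\nu_{ts}(dp).$$
Let $\nu=\sum_t\sum_{s\ne t}\nu_{ts}$. Consider the matrix with off-diagonal entries $(d\nu_{ts}/d\nu)(p)$, and with diagonal entries chosen so that its rows sum to one. It is doubly stochastic for $\nu$-almost every $p$. By the theorem of \citet{birkhoff}, every such matrix is a convex combination of permutation matrices. Choose the coefficients of least Euclidean norm, which are measurable in $p$, and split each permutation into its cycles. We obtain finite nonnegative measures $\mu_\gamma$ such that
\begin{equation}\label{eq:mu}
w_t(d)=\sum_\gamma\int\big(1\{x_t\ge p\}-1\{x_{\gamma(t)}\ge p\}\big)\mu_\gamma(dp).
\end{equation}

\medskip
\emph{Step 5: only balanced contrasts appear.} The integrands in \eqref{eq:mu} sum to zero over $t$. Therefore,
\begin{equation}\label{eq:energy}
\sum_tx_tw_t(d)=\sum_\gamma\int\sum_t(x_t-p)\big(1\{x_t\ge p\}-1\{x_{\gamma(t)}\ge p\}\big)\mu_\gamma(dp),
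\end{equation}
and every term on the right is nonnegative. Let $D_t^\circ=Q_{t|A}(U)$, where $U$ is uniform and independent of $A$. Then $(A,D_t^\circ)$ has the same distribution as $(A,D_t)$, and $w(D^\circ)=0$ almost surely by \eqref{eq:curve}.

Evaluate \eqref{eq:energy} at $D^\circ$, take expectations, and apply Tonelli's theorem. Since $D_t^\circ$ has no atoms, for $\mu_\gamma$-almost every $p$ and every $t$,
$$1\{D^\circ_t\ge Q_{t|a_0}(p)\}=1\{D^\circ_{\gamma(t)}\ge Q_{\gamma(t)|a_0}(p)\}\quad\text{a.s.}$$
Let $q_t(p)=F_t(Q_{t|a_0}(p))$. Taking expectations given $A$,
$$P(R_t\ge q_t(p)|A)=P(R_{\gamma(t)}\ge q_{\gamma(t)}(p)|A)\quad\text{a.s.}$$
Ranks are uniform, so taking expectations again shows that $q_t(p)$ has a common value $q(p)$ across the periods moved by $\gamma$. Hence $(\gamma,q(p))$ is balanced. Finally, $x_t\ge p$ if and only if $F_t(d_t)\ge q_t(p)$. Letting $\lambda_\gamma$ be the image of $\mu_\gamma$ under $p\mapsto q(p)$ turns \eqref{eq:mu} into \eqref{eq:rep}. \textbf{QED.}

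\begin{rmk}\label{rmk:shocks}
Necessity does not depend on serial dependence being related to treatment effects. Let $D_t=Q_{t|A}(\eps_t)$, where the whole vector $\eps$ is independent of $(A,M)$ and has a density $c$ with uniform marginals. If a given $w$ is weakly causal under parallel trends for every such $c$, then Point 3 holds.
\end{rmk}
\textbf{Proof}\\
We verify \eqref{eq:sumzero} and \eqref{eq:ineq} in the design $c\equiv1$, to which Steps 2 to 5 then apply. Equation \eqref{eq:sumzero} follows as before. For each $c$, the models of Step 1 with $V=1\{A\in B\}$ give
$$\int w_t\big(Q_{1|A}(r_1),\dots,Q_{T|A}(r_T)\big)1\{r_t>p\}c(r)dr\ge0\quad\text{a.s.}$$
As $w$ is bounded and $L^1$ is separable, this holds almost surely for all $c$ at once. For any ignorable $V$, the density of $\eps$ given $A$ and $V=1$ has uniform marginals, so \eqref{eq:ineq} follows. \textbf{QED.}

\paragraph{Standard regressions.}
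\begin{cor}\label{cor:ols}
Suppose that Assumption \ref{hyp:overlap} holds.
\begin{enumerate}
\item The TWFE coefficient is weakly causal if and only if the distribution of $D_t-E(D_t)$ given $A$ does not depend on $t$. The same is true of the FD coefficient, stacked over periods with period effects.
\item If $T=2$, $\beta(w)$ is weakly causal if and only if $w_2(D)=-w_1(D)=\phi(R_2)-\phi(R_1)$ almost surely, where $\phi$ is bounded and nondecreasing, and its Stieltjes measure is concentrated on balanced ranks. The weights $w_2(D)=-w_1(D)=D_2-E(D_2|D_1)$ never have this form.
\end{enumerate}
\end{cor}
\textbf{Proof}\\
Let $\tilde D_t=D_t-E(D_t)$. Both coefficients are positive multiples of $\beta(w)$, with $w_t(D)=\sum_sk_{ts}(\tilde D_t-\tilde D_s)$. Here $k_{ts}=1/T$ for TWFE, and $k_{ts}=1\{|t-s|=1\}$ for FD.

Suppose that $\beta(w)$ is weakly causal. These weights are continuous, so they coincide everywhere with their right-continuous version, and \eqref{eq:curve} applies to them. They vanish only when all the $\tilde D_t$ are equal. So $Q_{t|A}(r)-E(D_t)$ does not depend on $t$.

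Conversely, under the stated condition every $(\gamma,q)$ is balanced, and the $\tilde D_t$ have a common quantile function $\tilde Q$. Then $\tilde D_t-\tilde D_s=\int(1\{R_t\ge q\}-1\{R_s\ge q\})d\tilde Q(q)$, which gives \eqref{eq:rep} with cycles of length two.

The first claim in Point 2 is \eqref{eq:rep} with $\phi(r)=\lambda_\gamma((0,r])$. If $D_2-E(D_2|D_1)$ had that form, Assumption \ref{hyp:overlap} would imply $\phi(R_2)=D_2+b$ and $\phi(R_1)=E(D_2|D_1)+b$ for a constant $b$. Then $D_2$ and $E(D_2|D_1)$ would have the same variance, which is impossible since $D$ has a density. \textbf{QED.}

\medskip
Point 1 has a testable implication: the distributions of $D_1,\dots,D_T$ must be translates of one another. Point 2 does not contradict ACL, whose conditional randomization assumption restricts the dependence between $D_1$ and $D_2$ given $M$. It shows that their estimand needs a restriction of that kind.

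\paragraph{No other method can learn more about the sign.}
\begin{thm}\label{thm:sharp}
Suppose that Assumption \ref{hyp:overlap} holds, and let $Y$ be any integrable outcome vector. The following are equivalent.
\begin{enumerate}
\item $C(\gamma,q)\ge0$ for every balanced $(\gamma,q)$.
\item For every $\eta>0$, there is an admissible monotone model with parallel trends whose realized outcomes $\tilde Y$ satisfy $\sum_tE|\tilde Y_t-Y_t|<\eta$.
\end{enumerate}
In particular, suppose that no $(\gamma,q)$ is balanced. Then, for any $Y$ and any $K>0$, the approximation in Point 2 can be achieved with all slopes at least $K$. It can also be achieved, dropping monotonicity, with all slopes at most $-K$.
\end{thm}
\textbf{Proof}\\
Point 2 implies Point 1, by Theorem \ref{thm:main} and because the weights are bounded.

For the converse, let $\mathcal K\subset L^1(P_D;\mathbb R^T)$ be the set of functions $E(\tilde Y|D=\cdot)$ generated by admissible monotone models with parallel trends. This set is closed under multiplication by nonnegative numbers. It is also closed under addition: given two models, select one with an independent fair coin, and double it. So $\mathcal K$ is a convex cone.

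Let $y=E(Y|D=\cdot)$, and suppose that $y$ is outside the closure of $\mathcal K$. The Hahn--Banach theorem gives a bounded $w$ that is nonnegative on $\mathcal K$, with $\sum_tE(w_t(D)Y_t)<0$. Then $\beta(w)$ is weakly causal under parallel trends. By Theorem \ref{thm:main}, it is a positive mixture of balanced contrasts, which contradicts Point 1.

So some $\tilde y\in\mathcal K$ lies within $\eta$ of $y$. Draw a model $(\theta,M,u)$ generating $\tilde y$, independently of $Y$ given $(A,D)$. Replace $u_t$ by
$$Y_t-y_t(D)+\tilde y_t(D)-\theta-M_t(D_t),$$
which has mean zero given $D$. The new model is admissible and monotone, and has parallel trends. Its outcomes are $Y-y(D)+\tilde y(D)$, which proves Point 2.

For the last claims, Point 1 is vacuous. Apply the equivalence to $Y-KD$ and to $-Y-KD$, and undo these transformations. \textbf{QED.}

\medskip
Designs without a balanced contrast are easy to find. Let $D_t=\Phi(A+\sigma_t\eps_t)$, where $\Phi$ is the standard normal distribution function, $(A,\eps_1,\dots,\eps_T)$ are independent standard normals, and the $\sigma_t>0$ are distinct. Then $\Phi^{-1}(P(R_t\ge q|A))$ is affine in $A$ with slope $1/\sigma_t$, so balance fails at every rank. In this design, Assumptions \ref{hyp:model} and \ref{hyp:unconf} and parallel trends cannot justify any conclusion about the sign of the effects that survives small perturbations of the outcomes.

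\section{Alternative estimators}

\subsection{Instrumenting the treatment by its rank}

\subsubsection{Identification and estimation}

\begin{hyp}[Rank similarity]\label{hyp:rs}
The distribution of $R_t$ given $A$ does not depend on $t$.
\end{hyp}
This says that every contrast is balanced. It holds if $D_t=g_t(h(A,\eps_t))$, where the $g_t$ are unknown strictly increasing functions, $h$ is arbitrary, and the $\eps_t$ are identically distributed given $A$. The treatment may therefore trend and fan out, and its shocks may be serially dependent. Randomized treatment paths are the special case where $A$ is constant.

\medskip
A dot denotes the deviation from a unit's average over time, as in $\dot Y_t=Y_t-T^{-1}\sum_sY_s$. Let
$$\kappa=\sum_tE(R_t\dot D_t),\qquad\beta_R=\frac1\kappa\sum_tE(R_t\dot Y_t).$$
With $G$ units indexed by $g$, let $\widehat R_{g,t}=G^{-1}\sum_h1\{D_{h,t}\le D_{g,t}\}$, and let $\widehat\beta_R$ be the sample analogue of $\beta_R$ using these ranks. This is the two-stage least squares coefficient with unit and period effects and instrument $\widehat R_{g,t}$. If $T=2$, it is the FD coefficient with $\Delta D$ instrumented by $\Delta\widehat R$.

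\begin{thm}\label{thm:iv}
Suppose that Assumptions \ref{hyp:overlap}--\ref{hyp:rs} hold.
\begin{enumerate}
\item Let $\omega_t(x)=\sum_s|F_t(x)-R_s|\,1\{F_t(x)\text{ lies between }R_s\text{ and }R_t\}$. Then $\kappa>0$ and
$$\beta_R=\frac{\sum_tE\int\omega_t(x)Y_t'(x)dx}{\sum_tE\int\omega_t(x)dx}.$$
\item Let $e_t=\dot Y_t-\beta_R\dot D_t$, $\zeta_t(x)=E(e_t1\{D_t\ge x\})$, and $\xi=\sum_t[R_te_t+\zeta_t(D_t)]$. If units are i.i.d.\ and the $Y_t$ have finite variances, then
$$\sqrt G(\widehat\beta_R-\beta_R)\stackrel{d}{\longrightarrow}\mathcal N\big(0,E(\xi^2)/\kappa^2\big).$$
\end{enumerate}
\end{thm}
\textbf{Proof}\\
We have $\sum_tR_t\dot Y_t=T^{-1}\sum_{t,s}(R_t-R_s)Y_t$, and $R_t-R_s=\int_0^1(1\{R_t\ge q\}-1\{R_s\ge q\})dq$. Applying \eqref{eq:contrast} to each cycle of length two,
$$\sum_tE(R_t\dot Y_t)=\frac1T\sum_{t,s}E\int_{R_s}^{R_t}\int_{Q_t(q)}^{D_t}Y_t'(x)\,dx\,dq=\frac1T\sum_tE\int\omega_t(x)Y_t'(x)dx.$$
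The inner integrals are oriented, and the last equality is Fubini's theorem. Taking $Y_t(d)=d$ gives $\kappa=T^{-1}\sum_tE\int\omega_t(x)dx>0$. This proves Point 1.

Next, $\widehat\beta_R-\beta_R$ is a ratio of two V-statistics. Its denominator converges to $\kappa$. Its numerator is
$$\frac1{G^2}\sum_{g,h}\sum_t1\{D_{h,t}\le D_{g,t}\}e_{g,t}.$$
The terms with $g=h$ vanish, because $\sum_te_{g,t}=0$. For $g\ne h$, the kernel is square integrable and has mean zero. Its conditional means given unit $g$ and given unit $h$ are $\sum_tR_{g,t}e_{g,t}$ and $\sum_t\zeta_t(D_{h,t})$. By the projection theorem for U-statistics \citep{hoeffding}, the numerator is $G^{-1}\sum_g\xi_g+o_P(G^{-1/2})$. \textbf{QED.}

\medskip
The term $\zeta_t(D_t)$ accounts for the estimation of the ranks, and conventional standard errors omit it. Note also that \eqref{eq:contrast} does not use the joint density in Assumption \ref{hyp:overlap}. It holds whenever each $F_t$ is continuous and strictly increasing on $\cD_t$.

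\subsubsection{Placebo tests}

Let $X$ be an integrable predetermined characteristic such that $X\indep D_s|A$ for every $s$. Under Assumption \ref{hyp:rs}, the argument in \eqref{eq:cancel} gives $E(X(1\{R_t\ge q\}-1\{R_s\ge q\}))=0$ for all $q$. So $X$ should have the same mean among up- and down-crossers, and should be uncorrelated with rank changes. It may be correlated with the level of the rank, and with $\Delta D$.

\subsection{Using leads and lags of the treatment}

The parameter $\beta_R$ gives more weight to units whose rank moves a lot, and it assumes away lagged effects. Both limitations can be removed if the joint distribution of ranks is stable too. In this subsection, Assumption \ref{hyp:stat} replaces Assumptions \ref{hyp:model}--\ref{hyp:rs}, and the fixed effect is part of $M$.

\begin{hyp}[Stationary ranks]\label{hyp:stat}
For some $L\ge0$ and all $t>L$, $Y_t=Y_t(D_t,\dots,D_{t-L})$, where
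$$Y_t(d_t,\dots,d_{t-L})=M_t(d_t,\dots,d_{t-L})+u_t.$$
Here $E(u_t|D)=0$, and $M_t$ is continuous, with an integrable supremum on bounded sets. Given $M=(M_t)_{t>L}$, the vectors $(R_1,\dots,R_{T-1})$ and $(R_2,\dots,R_T)$ have the same distribution.
\end{hyp}
The last condition holds if $D_t=g_t(Z_t)$, with $g_t$ strictly increasing, where $Z$ is stationary and independent of $M$ given $A$. It imposes no relation between $M_t$ and $M_s$. We call the model \emph{linear} if
$$M_t(d_t,\dots,d_{t-L})=\alpha_t+\sum_{\ell=0}^LS_{t,\ell}\,d_{t-\ell},$$
where all coefficients are random and period-specific.

\medskip
Fix $J\ge1$ and a period $t$ with $L+J<t\le T-J$. Let $W_s=(R_s,R_{s-1},\dots,R_{s-L-J})$. For $r=(r_0,\dots,r_{L+J})$ and $0\le j\le J$, let
$$\delta_j(r)=\big(Q_t(r_j),Q_{t-1}(r_{j+1}),\dots,Q_{t-L}(r_{j+L})\big).$$
Thus, $\delta_j(W_t)$ contains the treatments that the unit would have received, had its history of ranks been delayed by $j$ periods.

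\begin{thm}\label{thm:ate}
Suppose that Assumptions \ref{hyp:overlap} and \ref{hyp:stat} hold.
\begin{enumerate}
\item For $0\le j\le J$ and almost every $r$,
$$E\big(Y_t(\delta_j(r))\,|\,W_t=r\big)=E(Y_t\,|\,W_{t+j}=r).$$
\item In the linear model, $E(S_{t,0}),\dots,E(S_{t,L})$ are identified if $2L+1<t\le T-L-1$. So $3L+3$ periods of treatments and one period of outcomes suffice.
\item Suppose that $L=0$, that the model is linear, and that the density of $R=(R_1,\dots,R_T)$ is bounded away from zero on $\mathcal I^T$, for some nondegenerate interval $\mathcal I$. Then $E(S_{t,0})$ is identified if and only if $1<t<T$. For $t\in\{1,T\}$, its identified set is $\mathbb R$.
\end{enumerate}
\end{thm}
\textbf{Proof}\\
By construction, $\delta_j(W_{t+j})=(D_t,\dots,D_{t-L})$. By Assumption \ref{hyp:stat}, $(M,W_{t+j})$ and $(M,W_t)$ have the same distribution. So, for any bounded $h$,
\begin{align}
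E\big(h(W_{t+j})Y_t\big)&=E\big(h(W_{t+j})M_t(\delta_j(W_{t+j}))\big)\nonumber\\
&=E\big(h(W_t)M_t(\delta_j(W_t))\big)=E\big(h(W_t)Y_t(\delta_j(W_t))\big).\label{eq:shift}
\end{align}
This proves Point 1.

For Point 2, take $J=L+1$. Point 1 gives $L+2$ linear equations for $E((\alpha_t,S_{t,0},\dots,S_{t,L})|W_t=r)$. Their matrix has rows $(1,\delta_j(r))$, for $j=0,\dots,L+1$. Let $B_k$ be its leading principal submatrix of order $k+1$, so that $B_0=1$. For $k\ge1$, the variable $r_{2k-1}$ enters $B_k$ only through its bottom-right entry. Hence
$$\det B_k=Q_{t-k+1}(r_{2k-1})\det B_{k-1}+(\text{a term free of }r_{2k-1}).$$
Quantile functions are strictly increasing, so by induction $\det B_k\ne0$ almost everywhere. Since $W_t$ has a density, the conditional means of the coefficients are identified. Integrating them proves Point 2.

It remains to prove Point 3 for $t=T$, the case $t=1$ being symmetric. Call a function on $(0,1)^T$ \emph{stationary} if integrating out its first argument and integrating out its last argument yield the same function of $T-1$ variables. The density $f_R$ of the ranks is stationary.

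Let $g$ be the uniform density on $\mathcal I$. Let $z$ be the affine transformation of $Q_T$ that has mean zero and variance one under $g$, with positive slope. Define
$$\sigma_1(r)=\prod_{s=1}^Tg(r_s)\prod_{s=1}^{T-1}\big(1+z(r_s)z(r_{s+1})\big),\qquad\sigma_2(r)=Q_T(r_T)\sigma_1(r).$$
For every $x$,
$$\int\big(1+z(x)z(y)\big)g(y)dy=1,\qquad\int z(y)\big(1+z(x)z(y)\big)g(y)dy=z(x).$$
These identities show that $\sigma_1$ integrates to one, and that $\sigma_1$ and $z(r_T)\sigma_1$ are stationary. So $\sigma_2$ is stationary too.

Both $\sigma_k/f_R$ are bounded. For a small $\eta>0$, draw binary variables $V_1,V_2$ with
$$P(V_k=1|R)=\frac12+\eta\,\frac{\sigma_k(R)}{f_R(R)}.$$
Given $V_k$, the ranks have a density proportional to $f_R/2\pm\eta\sigma_k$, which is stationary. Moreover, $N_k=(V_k-1/2)/\eta$ satisfies $E(N_k|R)=\sigma_k(R)/f_R(R)$.

Fix $b\in\mathbb R$. Using an independent draw, let $\tilde M$ be each of the following with probability $1/3$:
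\begin{itemize}
\item $3M$;
\item $\tilde M_T(d)=3bN_1d$, and zero in the other periods;
\item $\tilde M_T(d)=-3bN_2$, and zero in the other periods.
\end{itemize}
This model is linear, and ranks are stationary given $\tilde M$. As $\sigma_2(R)=D_T\sigma_1(R)$, we have $E(\tilde M_s(D_s)|D)=E(Y_s|D)$ for every $s$. Setting $\tilde u_s=Y_s-\tilde M_s(D_s)$ therefore reproduces the data exactly, and satisfies Assumption \ref{hyp:stat}. The period-$T$ average slope is now $E(S_{T,0})+bE(N_1)=E(S_{T,0})+b$. \textbf{QED.}

\paragraph{A parametric rate without stayers.} Suppose that $L=0$, and that $F_s$ does not depend on $s$. Apply \eqref{eq:shift} with $J=1$ and $h(r)=\sgn(r_0-r_1)$. For $1<t<T$, without assuming linearity,
$$E\left(\frac{|\Delta D_t|}{E|\Delta D_t|}\times\frac{Y_t(D_t)-Y_t(D_{t-1})}{D_t-D_{t-1}}\right)=\frac{E\big([\sgn(\Delta D_t)-\sgn(\Delta D_{t+1})]\,Y_t\big)}{E|\Delta D_t|},$$
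where $\Delta D_t=D_t-D_{t-1}$. The left-hand side is the target parameter of \citet{dhv}. The right-hand side is a ratio of two means. With i.i.d.\ units and finite variances, its sample analogue is $\sqrt G$-consistent and asymptotically normal.

\section{Example}\label{sec:example}

\paragraph{The design.} Let $A=\pm1$ with equal probabilities. Given $A$, let $R_1$ have density $1+A(2r-1)$ on $(0,1)$. With probability $43/64$, $R_2=R_1$. Otherwise, $R_2$ is a new draw from the same conditional density. Let $D_1=R_1$ and $D_2=2R_2$, so that there are no stayers. Ranks are uniform, and Assumption \ref{hyp:rs} holds. Moreover, $cov(R_t,A)=1/6$, and $E(R_2|R_1)$ is affine with slope $25/32$. There is no joint density, but the calculations below do not need one.

\paragraph{Three estimands.} Let $Y_1=\theta+S_1D_1$ and $Y_2=\theta+\tau A+S_2D_2$, for constants $S_1$, $S_2$ and $\tau$. Let $\beta_{FD}$ be the FD coefficient, and let $\beta_{D_1}$ be ACL's coefficient, which controls for $E(\Delta D|D_1)$. Computing covariances gives
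$$\beta_{FD}=-0.3S_1+1.3S_2+\frac{16}{15}\tau,\qquad\beta_{D_1}=S_2+\frac{32}{57}\tau,\qquad\beta_R=\frac13S_1+\frac23S_2.$$
With $S_1=S_2=1$ and $\tau=-2$, these equal $-17/15$, $-7/57$ and $1$. Conditioning on $D_1$ does not remove the confounder, because $D_1$ measures it with noise. The comparison could go the other way in other designs, as Assumption \ref{hyp:rs} and conditional randomization are not nested.

\paragraph{Imports from China.} We have not re-estimated the regressions of \citet{acemoglu}. However, the negative weight reported by ACL implies that import penetration has different variances in 1999 and 2007. The condition of Corollary \ref{cor:ols} therefore fails in those data, whatever the confounder.

\section{Conclusion}

With a continuous treatment, unrestricted effects and unrestricted serial dependence, stable selection at some rank is necessary and sufficient for a nonzero weakly causal estimand to exist, and crossing contrasts generate all of them. Other estimands need something more, such as untreated units, restrictions on treatment effects, or restrictions on the treatment's dynamics. The classification does not cover discrete treatments, and we do not know whether $3L+3$ periods are necessary when $L\ge1$.

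\newpage

\end{document}
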